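# Exact stability criteria and optimal dipole alignment for superflow through a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional stability problem for a dipolar condensate flowing through a one-dimensional lattice reduces to a one-dimensional problem with contact interactions. The reduction holds for every lattice shape and depth and throughout the first Brillouin zone, and it can fail at any larger quasimomentum. It gives the exact Landau threshold for dipoles parallel or perpendicular to the flow, and two-sided bounds at all other angles. For symmetric single-well lattices of any depth, at fixed peak density, perpendicular dipoles give the smallest critical current of all orientations. Below an explicit interaction strength, parallel dipoles give the largest. For slow oscillatory flow in a shallow lattice we derive the parametric growth rate at every angle. The preferred orientation can then reverse, but only if the relative dipolar strength exceeds 1/2.

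## I. Introduction

A condensate moving through an optical lattice can lose its superfluidity through an energetic (Landau) instability or a dynamical one. For contact interactions, both thresholds have been mapped out in one dimension [1–3]. Numerical work shows that transverse excitations hardly shift them [4].

Dipolar interactions make the critical velocity anisotropic [5]. It is known exactly for a uniform gas [6], and the anisotropy has been measured [7]. In lattices, dipolar flow has been studied with one-dimensional band calculations [8] and Hubbard models [9,10]. The closest work to ours is that of Kühn and Judd [11], who simulated a trapped three-dimensional chromium condensate at one lattice depth and for two orientations. They found that parallel dipoles protect continuous flow and perpendicular dipoles protect oscillatory flow. They computed instability thresholds only without the dipolar term.

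However, we know of no general result for these thresholds in the three-dimensional dipolar problem. The difficulty is that a transverse wave vector weakens the repulsion between parallel dipoles. Oblique modes might therefore become unstable before longitudinal ones.

Here we show that this cannot happen in the first Brillouin zone (Theorem 1). The proof maps each oblique perturbation to a longitudinal one, in the spirit of Squire's theorem for shear flows [12]. We then prove the continuous-flow ordering suggested by Ref. [11] at every lattice depth, and extend the comparison to all angles (Theorem 2). For oscillatory flow we show that transverse modes can dominate, and we find when they reverse the ordering.

Section II sets up the stability problem. Section III treats oscillatory and continuous flow, and Sec. IV concludes.

## II. Analytical approach

We set $\hbar=m=1$ and consider an untrapped gas obeying

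$$i\partial_t\psi=\left[-\tfrac12\nabla^2+V(x)+U*|\psi|^2\right]\psi .\tag{1}$$

The potential $V$ is continuously differentiable with period $d$. We write $E_r=\pi^2/2d^2$, and $\langle\cdot\rangle$ denotes the average over a period.

The dipoles point along a unit vector $\mathbf e$ at an angle $\alpha\in[0,\pi/2]$ to the $x$ axis. With contact coupling $g>0$ and relative dipolar strength $0<\varepsilon<1$, the interaction in momentum space is

$$\hat U(\mathbf p)=g_\perp+(g_\parallel-g_\perp)\frac{(\mathbf e\cdot\mathbf p)^2}{p^2},\qquad g_\parallel=g(1+2\varepsilon),\quad g_\perp=g(1-\varepsilon).\tag{2}$$

The $\mathbf p=0$ term only shifts the chemical potential $\mu$. We need an arithmetic and a harmonic mean of the two couplings:

$$g_\alpha=g_\parallel\cos^2\alpha+g_\perp\sin^2\alpha,\qquad \frac1{h_\alpha}=\frac{\cos^2\alpha}{g_\parallel}+\frac{\sin^2\alpha}{g_\perp}.\tag{3}$$

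They coincide at $\alpha=0$ and at $\alpha=\pi/2$.

In the lattice frame, a *flow* is a Bloch state $\psi_0=a(x)e^{i\theta(x)-i\mu t}$ with periodic density $n=a^2>0$ and current $J=n\theta'\ge0$. Its quasimomentum, not reduced to the first zone, is $k=J\langle1/n\rangle$. The amplitude satisfies

$$a''=F(a),\qquad F(a)=2(V-\mu)a+2\gamma a^3+J^2a^{-3},\tag{4}$$

with coupling $\gamma=g_\alpha$.

For $\psi=\psi_0(1+\sigma/2+i\varphi)$, twice the second-order change of the grand-canonical energy is

$$\int d^3r\left[n|\nabla\varphi|^2+\tfrac n4|\nabla\sigma|^2+2J\sigma\,\partial_x\varphi+n\sigma\,U*(n\sigma)\right].$$

We decompose this into Bloch waves $(\sigma,\varphi)=e^{iqx+i\boldsymbol\kappa\cdot\mathbf r_\perp}f(x)$, where $f=(s,\phi)$ is complex and periodic. Define forms $N$, $X$, $W$ by collecting powers of $q$ in

$$N+qX+q^2W=\left\langle n|\phi'+iq\phi|^2+\tfrac n4|s'+iqs|^2+2J\,\mathrm{Re}\,[\bar s(\phi'+iq\phi)]\right\rangle .\tag{5}$$

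In particular $W=\langle n|\phi|^2+n|s|^2/4\rangle\ge0$. Let $\rho_l$ be the Fourier coefficients of $ns$. The energy of the perturbation is

$$Q_{q,\boldsymbol\kappa}=N+qX+(q^2+\kappa^2)W+\sum_l\hat U(q+2\pi l/d,\boldsymbol\kappa)\,|\rho_l|^2 .\tag{6}$$

The flow is *energetically stable* if $Q_{q,\boldsymbol\kappa}\ge0$ for all $(q,\boldsymbol\kappa)\neq0$ with $|q|\le\pi/d$. Bogoliubov frequencies solve $Qf=\omega\Sigma f$. Here forms are identified with operators, and $\Sigma[f]=2\langle n\,\mathrm{Im}\,\bar\phi s\rangle$ is the nondegenerate Bogoliubov norm. The flow is *dynamically stable* if every $\omega$ is real.

The corresponding form for a one-dimensional contact gas with coupling $\gamma$ is

$$P^\gamma_q=N+qX+q^2W+\gamma\sum_l|\rho_l|^2 .\tag{7}$$

We allow any real $q$ here, since a reciprocal lattice vector can be absorbed into $f$. Completing the square gives

$$P_q^\gamma=\left\langle n\left|\phi'+iq\phi+\frac{Js}n\right|^2\right\rangle+H_\gamma[e^{iqx}s],\qquad H_\gamma[\sigma]=\left\langle\frac n4|\sigma'|^2+\Big(\gamma n^2-\frac{J^2}n\Big)|\sigma|^2\right\rangle .\tag{8}$$

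It follows that

$$P_q^\gamma\ge0\ \text{for all }q\quad\Longleftrightarrow\quad H_\gamma\ge0\ \text{on periodic functions}.\tag{9}$$

One direction uses $H_\gamma[\sigma]\ge H_\gamma[|\sigma|]$. For the other, take a small $q\ne0$, choose $\phi$ to cancel the square, and let $q\to0$ at fixed $s$.

At fixed $J$, the form $H_\gamma$ increases with $\gamma$ and increases pointwise with $n$.

## III. Results

The results for oscillatory flow are leading-order asymptotics. Those for continuous flow are exact statements about Eq. (1) and do not depend on the former.

### A. Oscillatory flow

Let the lattice be shaken so that $k=k_0\cos\Omega t$. We take $\Omega\to0$ first and then expand in $k_0$. The resonant modes are long-wavelength phonons, so lattice hydrodynamics applies [2,3]. Parametric instabilities of shaken contact gases are discussed in Ref. [13].

Let $\mathcal E(\bar n,k)$ be the energy density of the flow with mean density $\bar n$ and coupling $g_\alpha$. For a small wave vector $\mathbf p$, the terms $l\neq0$ of Eq. (6) have coupling $g_\alpha$, while the term $l=0$ has $\hat U(\hat{\mathbf p})$. After removal of the Doppler phase $\exp(-ip_x\int\mathcal E_{\bar nk}\,dt)$, the density and phase amplitudes obey

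$$\delta\dot n=p^2M\,\delta\theta,\qquad\delta\dot\theta=-C\,\delta n,$$

$$C=\mathcal E_{\bar n\bar n}-g_\alpha+\hat U(\hat{\mathbf p}),\qquad M=\mathcal E_{kk}\,\hat p_x^2+\bar n(1-\hat p_x^2).\tag{10}$$

The amplitudes may be taken real. With $Z=C/p^2M$ and $z=Z^{1/4}\delta n+iZ^{-1/4}\delta\theta$, these equations become

$$\dot z=-ip\sqrt{CM}\,z+\frac{\dot Z}{4Z}\,\bar z .$$

Since $\mathcal E$ is even in $k$, $\ln Z$ oscillates at frequency $2\Omega$ with amplitude $\tfrac12k_0^2\,\partial\ln Z/\partial(k^2)$. In each direction, the phonon with $p\sqrt{CM}=\Omega$ therefore grows at the rate

$$\Gamma(\hat{\mathbf p})=\frac{\Omega k_0^2}{8}\left|\frac{\partial\ln(C/M)}{\partial(k^2)}\right|_{k=0}.\tag{11}$$

This holds at any lattice depth.

Now take $V=V_0\sin^2(\pi x/d)$ with $V_0\to0$ at fixed $\varepsilon$. Linearizing Eq. (4) gives $n-\bar n=-\bar n(V-\langle V\rangle)/B$, where $B=2E_r+g_\alpha\bar n-k^2$. Omitting the term $\bar n\langle V\rangle$, we have to order $V_0^2$

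$$\mathcal E=\frac{\bar nk^2}2+\frac{g_\alpha\bar n^2}2-\frac{\bar nV_0^2}{16B},\qquad \mathcal E_{\bar n\bar n}-g_\alpha=\frac{g_\alpha V_0^2\,(2E_r-k^2)}{8B^3}.\tag{12}$$

At $k=0$ we also have $\partial\ln\mathcal E_{kk}/\partial(k^2)=-3V_0^2/4B^3$. Put $b_\alpha=g_\alpha\bar n/2E_r$ and $\Gamma_0=\Omega k_0^2V_0^2/512E_r^3$. Then Eq. (11) becomes

$$\Gamma(\hat{\mathbf p})=\frac{\Gamma_0}{(1+b_\alpha)^4}\left|(2-b_\alpha)\frac{g_\alpha}{\hat U(\hat{\mathbf p})}+6(1+b_\alpha)\hat p_x^2\right| .\tag{13}$$

Suppose $b_\parallel\le2$. For perpendicular dipoles, both terms are largest along $x$. For parallel dipoles, their sum is convex in $\hat p_x^2$, so the fastest mode is either longitudinal or transverse. The maximal rates are

$$\Gamma_\perp=\Gamma_0\frac{8+5b_\perp}{(1+b_\perp)^4},\qquad \Gamma_\parallel=\Gamma_0\frac{\max\{8+5b_\parallel,\ (2-b_\parallel)g_\parallel/g_\perp\}}{(1+b_\parallel)^4}.\tag{14}$$

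The function $(8+5b)/(1+b)^4$ decreases, so longitudinal modes always favor parallel dipoles. Perpendicular dipoles are better exactly when

$$\frac{g_\parallel}{g_\perp}\,\frac{2-b_\parallel}{(1+b_\parallel)^4}>\frac{8+5b_\perp}{(1+b_\perp)^4}.\tag{15}$$

This requires $g_\parallel>4g_\perp$, that is, $\varepsilon>1/2$. For $g\bar n\ll E_r$ that condition is also sufficient. In the same limit every orientation has a longitudinal mode growing at $8\Gamma_0$, so no tilt improves on perpendicular alignment.

Kühn and Judd saw a reversal at $\varepsilon\approx0.4$. Their cloud was trapped and its peak velocity exceeded the static thresholds, so Eq. (15) does not describe their simulation. It does show that the reversal is not a universal property of oscillatory flow.

### B. Continuous flow

**Theorem 1.** *Let $V$ be any periodic potential, and consider a flow with $k\le\pi/d$.*

*(i) If $H_{h_\alpha}\ge0$, the flow is energetically stable in three dimensions. If it is energetically stable, then $H_{g_\alpha}\ge0$. For parallel or perpendicular dipoles, energetic stability is therefore equivalent to that of a one-dimensional contact gas with coupling $g_\parallel$ or $g_\perp$, respectively.*

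*(ii) If for each $q$ there is a real $\lambda_q$ with $P_q^{h_\alpha}\ge\lambda_q\Sigma$, the flow is dynamically stable in three dimensions.*

*The restriction on $k$ is sharp. For each $k>\pi/d$, part (i) fails at $\alpha=0$ for some $V$, $g$ and $\varepsilon<1$.*

*Proof.* We first show that $N\ge0$. Use the coordinate $y$ defined by $dy=dx/n$. Its period is $Y=d\langle1/n\rangle$, so $JY=kd$. Then

$$N\,d=\int_0^Y\left[|\phi_y|^2+\tfrac14|s_y|^2+2J\,\mathrm{Re}\,\bar s\phi_y\right]dy .\tag{16}$$

Since $\phi_y$ has zero mean, we may replace $s$ by $s-s_0$, where $s_0$ is its mean over $y$. Completing the square and using Wirtinger's inequality gives

$$N\,d\ge\Big(\frac{\pi^2}{Y^2}-J^2\Big)\int_0^Y|s-s_0|^2dy\ge0 .\tag{17}$$

Next we bound the interaction. Write $p^2\hat U(\mathbf p)=\mathbf p\cdot A\mathbf p$ with $A=g_\perp I+(g_\parallel-g_\perp)\mathbf e\mathbf e^T$. We have $\hat{\mathbf x}\cdot A^{-1}\hat{\mathbf x}=1/h_\alpha$, so the Cauchy–Schwarz inequality gives $\hat U(\mathbf p)\ge h_\alpha p_x^2/p^2$. For $|q|\le\pi/d$ we also have $|q+2\pi l/d|\ge|q|$. Hence, for every $l$,

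$$\hat U(q+2\pi l/d,\boldsymbol\kappa)\ge c\,h_\alpha,\qquad c=\frac{q^2}{q^2+\kappa^2}.$$

For $q\neq0$, define the longitudinal wave number

$$q'=\frac{q^2+\kappa^2}{q}.$$

It satisfies $cq'=q$ and $cq'^2=q^2+\kappa^2$. Comparing Eqs. (6) and (7) on the same periodic function $f$ now gives

$$\boxed{\,Q_{q,\boldsymbol\kappa}[f]\ \ge\ c\,P^{h_\alpha}_{q'}[f]+(1-c)\,N[f]\,}\tag{18}$$

For $q=0$ we have directly $Q_{0,\boldsymbol\kappa}\ge N\ge0$. Together with Eqs. (9) and (17), this proves the first claim in (i). The second follows from $Q_{q,0}=P_q^{g_\alpha}$.

For (ii), the same inequalities give $Q-\lambda\Sigma\ge0$, with $\lambda=c\lambda_{q'}$ if $q\ne0$ and $\lambda=0$ if $q=0$. Suppose $Qf=\omega\Sigma f$ with $\omega$ nonreal. Both forms are real, so $Q[f]=\Sigma[f]=0$. Thus $f$ minimizes the nonnegative form $Q-\lambda\Sigma$ and lies in its kernel. This gives $(\omega-\lambda)\Sigma f=0$, so $f=0$.

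For sharpness, fix $k>\pi/d$ and $\alpha=0$. Choose $1/n=1+\delta\cos(2\pi y/Y)$ with $0<\delta<1$. Fix $Y$ by $\int_0^Yn\,dy=d$, and put $J=kd/Y$. Take $g_\parallel\ge J^2/\min n^3$ and define $V$ by Eq. (4). Then $H_{g_\parallel}\ge0$, because its integrand is nonnegative.

Now take $s=1/n$ and $\phi_y=-J\delta\cos(2\pi y/Y)$. Only $\rho_0=1$ is nonzero, and

$$Q_{0,\boldsymbol\kappa}=\frac{\delta^2\,(\pi^2-k^2d^2)}{2Yd}+\kappa^2W+g_\perp .$$

This is negative for small $\kappa$ if $\varepsilon$ is close to 1 at fixed $g_\parallel$. ∎

Without a lattice, $H_{h_\alpha}\ge0$ reads $k^2\le h_\alpha n$. This is the exact uniform threshold [6], so the constant $h_\alpha$ cannot be improved.

The hypothesis in (ii) says that the one-dimensional modes of positive norm lie above those of negative norm, as one sees by expanding $f$ in those modes. As $k$ increases, it holds until the first phonon–antiphonon resonance. For parallel or perpendicular dipoles, no three-dimensional mode can grow earlier in the first zone. Whenever that resonance produces a complex frequency, as it does in the calculations of Ref. [1], the one- and three-dimensional dynamical thresholds coincide. Existing contact-gas stability diagrams then give the dipolar thresholds after the replacement $g\to g_\parallel$ or $g\to g_\perp$.

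The failure beyond the zone edge is a transverse collapse induced by the flow. In Eq. (12), $\mathcal E_{\bar n\bar n}-g_\parallel$ changes sign precisely at $k=\pi/d$. For small $g_\perp$, the coefficient $C$ of a transverse phonon then becomes negative.

We now compare orientations. Call $V$ *single-well* if it is even, nonconstant and nondecreasing on $[0,d/2]$. This includes $V_0\sin^2(\pi x/d)$ for every $V_0>0$.

Fix the peak density $n_0=\max n$. Let $J_c(\alpha)$ be the supremum of the currents of energetically stable flows. Let $\mathcal J(\gamma)$ be the same quantity for the one-dimensional contact gas, that is, for solutions of Eq. (4) with $H_\gamma\ge0$. We call such solutions *stable*.

**Theorem 2.** *Let $V$ be a single-well lattice of any depth. Then $\mathcal J$ is strictly increasing, and the following hold.*

*(i) At every density, $J_c(\alpha)>J_c(\pi/2)=\mathcal J(g_\perp)$ for all $\alpha<\pi/2$.*

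*(ii) If $g_\parallel n_0\le9E_r/\pi^2$, then*

$$\mathcal J(h_\alpha)\le J_c(\alpha)\le\mathcal J(g_\alpha).\tag{19}$$

*In particular, $J_c(\alpha)<J_c(0)=\mathcal J(g_\parallel)$ for all $\alpha>0$.*

*Proof.* Let $L=-\partial_x^2+\partial_aF(a)$ be the linearization of Eq. (4). Substituting $\eta=a\sigma/2$ gives $H_\gamma[\sigma]=\langle\eta L\eta\rangle$. A solution is therefore stable exactly when $L\ge0$.

We use the following maximum principle. Suppose $L\ge0$, that $Lw\le0$ on an interval of length at most $d$, and that $w$ vanishes at its ends. Then $w\le0$ on the interval. Indeed, the positive part $w_+$, extended by zero over a period, has $\langle w_+Lw_+\rangle\le0$. If it were nonzero it would be a ground state of $L$, but a ground state has no zeros.

*Step 1: stable solutions are even and nonincreasing on $[0,d/2]$.* Put $w(x)=a(-x)-a(x)$. Both terms solve Eq. (4), and $F$ is strictly convex in $a>0$. Hence $Lw<0$ wherever $w\neq0$. Testing with $w_+$ gives $w\le0$, and since $w$ is odd, $w=0$.

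Differentiating Eq. (4) gives $La'=-2V'a\le0$ on $(0,d/2)$, and $a'$ vanishes at both ends. The maximum principle gives $a'\le0$ there. In particular $n_0=n(0)$.

*Step 2: $\mathcal J(\gamma)$ is positive and attained.* If $L>0$, the implicit function theorem continues the solution in $(\mu,J)$, and $\partial_\mu a=2L^{-1}a>0$. We can therefore increase $J$ slightly at fixed $n_0$, keeping $L>0$. The ground state with peak density $n_0$ has $J=0$ and $H_\gamma>0$, so $\mathcal J>0$.

For any stable solution, Eq. (4) at the maximum of $a$ gives $\mu\ge\min V$. Testing $L$ with $\eta=1$ gives

$$2\mu+3J^2\langle a^{-4}\rangle\le2\langle V\rangle+6\gamma n_0 .$$

Along a maximizing sequence, $\mu$, $J$ and $\langle a^{-4}\rangle$ are thus bounded. Equation (4) then bounds $\langle|a''|\rangle$, and hence $\max|a'|$. A bounded slope and bounded $\langle a^{-4}\rangle$ keep $a$ away from zero. A subsequence therefore converges to a stable solution with current $\mathcal J(\gamma)$.

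*Step 3: stronger repulsion raises the density everywhere.* Let $a$ be stable with coupling $\gamma$, and let $\tilde\gamma=\gamma+\Delta\gamma>\gamma$. We claim that there is a solution $\tilde a\ge a$ with coupling $\tilde\gamma$ and the same $J$ and $n_0$.

Write its chemical potential as $\tilde\mu=\mu+\Delta\mu$, so that

$$\tilde F(a)-F(a)=2a\,(\Delta\gamma\,a^2-\Delta\mu).$$

For $\Delta\mu=\Delta\gamma\,n_0$ we have $a''\ge\tilde F(a)$, so $a$ is a lower solution. A large constant is an upper solution. An ordered pair of periodic lower and upper solutions encloses a periodic solution [14]. Hence a solution $\tilde a\ge a$ exists for this $\tilde\mu$.

Now take the infimum of all $\tilde\mu$ for which a solution $\tilde a\ge a$ exists. The inequality $\tilde\mu\ge\min V+\tilde\gamma\max\tilde a^2$ shows that the infimum is finite and, by compactness, attained. The corresponding solution has $\tilde L>0$, because $H$ increases with both $n$ and $\gamma$. If $\tilde a>a$ everywhere, the implicit function theorem would let us lower $\tilde\mu$ further. So $w=\tilde a-a\ge0$ vanishes at some points $\pm x_*$ with $0\le x_*\le d/2$.

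If $x_*=0$, the claim follows. Otherwise, $w''(x_*)\ge0$ gives $\Delta\gamma\,n(x_*)\ge\Delta\mu$. By Step 1, $\Delta\gamma\,\tilde a^2\ge\Delta\mu$ throughout $|x|\le x_*$. On that interval, convexity gives

$$w''=\tilde F(\tilde a)-F(a)\ge F(\tilde a)-F(a)\ge\partial_aF(a)\,w .$$

The maximum principle yields $w(0)=0$, which proves the claim.

Apply the claim to a solution with current $\mathcal J(\gamma)$. Since $\tilde L>0$, Step 2 lets us increase the current. Hence $\mathcal J(\tilde\gamma)>\mathcal J(\gamma)$.

*Step 4: proof of (i).* Since $\hat U\ge g_\perp$, any flow with $H_{g_\perp}\ge0$ is energetically stable, whatever its $k$. Also, $Q_{q,0}=P_q^{g_\alpha}$ gives $J_c(\alpha)\le\mathcal J(g_\alpha)$ for every $\alpha$. Together these give $J_c(\pi/2)=\mathcal J(g_\perp)$.

For $\alpha<\pi/2$, start from a stable solution with coupling $g_\perp$ and current $\mathcal J(g_\perp)$. Raise its coupling to $g_\alpha$ by Step 3. The new density satisfies $\tilde n\ge n$. It differs from $n$, since equality would force $n$, and hence $V$, to be constant.

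The form $H_{g_\perp}$ built from $\tilde n$ is then strictly positive, as one sees by evaluating the old and new forms on its positive ground state. It remains positive when the current is raised slightly at fixed $n_0$. Hence $J_c(\alpha)>\mathcal J(g_\perp)$.

*Step 5: proof of (ii).* Test a stable solution with $\sigma=|\sin(\pi y/Y)|$, where $y=\int_0^xdx/n$. By Step 1, $n|y|\le|x|$ for $|x|\le d/2$. Therefore

$$0\le d\,H_\gamma[\sigma]\le\frac{\pi^2}{8Y}-\frac{J^2Y}2+\frac{\gamma\pi^2}{Y^2}\,\frac{d^3}{12}.$$

Using $JY=kd$ and $Y\ge d/n_0$, we obtain

$$\Big(\frac{kd}\pi\Big)^2\le\frac14+\frac{\pi^2\gamma n_0}{12E_r}.\tag{20}$$

Under the hypothesis of (ii), every stable solution with $\gamma\le g_\parallel$ thus lies in the first zone.

Take a stable solution with coupling $h_\alpha$ and current $\mathcal J(h_\alpha)$. If $h_\alpha<g_\alpha$, raise its coupling to $g_\alpha$ by Step 3. The density does not decrease, so $H_{h_\alpha}\ge0$ still holds. By Theorem 1 the resulting flow is energetically stable. This gives the lower bound in Eq. (19), and the upper bound was shown in Step 4. ∎

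For a gas without dipoles, the critical current is $\mathcal J(g)$. Under the hypothesis of (ii), we therefore have

$$J_c^{\text{perpendicular}}<J_c^{\text{contact}}<J_c^{\text{parallel}}$$

at every depth. This is the order of stability seen by Kühn and Judd. Step 3 is an exact counterpart of their explanation in terms of a lowered tunnel barrier.

Their parameters lie within the range of (ii). A Thomas–Fermi estimate of their central density without the lattice gives $g_\parallel n\approx0.35E_r$, against the bound $9E_r/\pi^2\approx0.91E_r$.

Equation (19) also shows which tilts help. Dipoles raise the critical current above the contact value if $h_\alpha>g$, that is, if $\cos^2\alpha>(1+2\varepsilon)/3$. They lower it if $\cos^2\alpha<1/3$.

## IV. Conclusions

Within the first Brillouin zone, transverse modes never set the onset of instability for steady flow with parallel or perpendicular dipoles. The Landau thresholds are exactly those of one-dimensional contact gases with couplings $g(1+2\varepsilon)$ and $g(1-\varepsilon)$. In single-well lattices of any depth, perpendicular alignment is the unique worst orientation. Parallel alignment is the unique best one when $g_\parallel n_0\le9E_r/\pi^2$. An oscillating flow can instead pump the soft transverse phonons of parallel dipoles, and Eq. (15) states when this reverses the preference.

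These results concern linear stability in the mean-field theory of an untrapped gas with $\varepsilon<1$. Theorem 2 compares currents at equal peak density, and we have not proved the corresponding ordering at equal mean density. The exact threshold at intermediate angles and the damping of large oscillations in a trap remain open.

## References

[1] B. Wu and Q. Niu, Phys. Rev. A **64**, 061603 (2001); New J. Phys. **5**, 104 (2003).

[2] M. Machholm, C. J. Pethick, and H. Smith, Phys. Rev. A **67**, 053613 (2003).

[3] E. Taylor and E. Zaremba, Phys. Rev. A **68**, 053611 (2003).

[4] M. Modugno, C. Tozzo, and F. Dalfovo, Phys. Rev. A **70**, 043625 (2004).

[5] C. Ticknor, R. M. Wilson, and J. L. Bohn, Phys. Rev. Lett. **106**, 065301 (2011).

[6] Z.-Q. Yu, arXiv:1701.08686 (2017).

[7] M. Wenzel *et al.*, Phys. Rev. Lett. **121**, 030401 (2018).

[8] Y. Lin, R.-K. Lee, Y.-M. Kao, and T.-F. Jiang, Phys. Rev. A **78**, 023629 (2008).

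[9] I. Danshita and D. Yamamoto, arXiv:1002.3925 (2010).

[10] T. Saito, I. Danshita, T. Ozaki, and T. Nikuni, Phys. Rev. A **86**, 023623 (2012).

[11] S. Kühn and T. E. Judd, arXiv:1304.3250 (2013).

[12] H. B. Squire, Proc. R. Soc. London A **142**, 621 (1933).

[13] S. Lellouch, M. Bukov, E. Demler, and N. Goldman, Phys. Rev. X **7**, 021015 (2017).

[14] C. De Coster and P. Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions* (Elsevier, Amsterdam, 2006).
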